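\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\PP{{\mathbb P}}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Imaginary rational curves through real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic configuration of $3d-1$ real points in the plane lies on many imaginary rational curves of degree $d$ as soon as $O(\log d)$ of its points are spread along a fixed arc which is not contained in a cubic. The position of the other points is irrelevant.
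\end{abstract}

\maketitle

\section{Introduction}

A generic configuration $P$ of $3d-1$ points in the plane lies on $N_d$ complex rational curves of degree $d$, where $N_d=1,1,12,620,\dots$ is given by Kontsevich's recursion \cite{KM}. If the points are real, the number of real curves among them lies between the Welschinger invariant $W_d$ \cite{We} and $N_d$. Much is known about the lower bound. One has $\log W_d\sim\log N_d$ \cite{IKS2}, and signed counts of real curves are tied to refined tropical invariants by Mikhalkin \cite{Mi1} and to the tropical vertex group by Shustin \cite{Sh}.

Signed counts say nothing about the upper bound, because real curves are born in pairs with opposite signs. Call $P$ {\it maximal} if all $N_d$ curves are real. The existence of maximal configurations is a basic case of Fulton's question on the reality of enumerative problems; see \cite[Remark 3.7]{So}, \cite[Introduction]{IKS1} and \cite[Probl\`eme 2]{Br}. They exist for $d\le3$ \cite{DK}. The analogous question has a positive answer for conics tangent to five conics \cite{RTV}, for Schubert problems on Grassmannians \cite{Va}, and for conics meeting linear subspaces \cite{BP}. For large $d$, we know of no published restriction on maximal configurations, apart from what the correspondence theorem \cite{Mi} gives near the tropical limit.

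We prove that maximality can be destroyed by a very small part of a configuration. Our {\it results} are the following.
\begin{enumerate}
\item[(A)] Let $K\subset\R P^2$ be an arc not contained in a cubic, or a closed set of Hausdorff dimension greater than one. If $P$ has $C\log d$ points near each point of $K$, then, wherever its other points are, $P$ lies on $\exp(3d\log d+O(d))$ imaginary rational curves of degree $d$ (Theorem \ref{main}).
\item[(B)] Consequently, the set on which a sequence of maximal configurations accumulates has dimension at most one, and its connected components other than single points all lie on one cubic (Corollary \ref{cor}).
\end{enumerate}
For example, a configuration of large degree is not maximal if a fixed positive share of its points is equidistributed in a disc, along a smooth quartic, or along a transcendental convex curve. We do not decide whether maximal configurations exist in large degree. Configurations that concentrate on a cubic and on a totally disconnected set of dimension at most one remain outside the reach of our method.

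The difficulty is that almost all of $P$ may be arbitrarily close to a degenerate position, so the curves through it need not survive any prescribed perturbation. We therefore split $P$ into a small part $P_0$ near $K$ and the rest $Q$. For most auxiliary points $q$, many rational curves through $Q\cup\{q\}$ survive perturbations of size $d^{-O(1)}$, uniformly in $Q$. For any $q$ in a fixed square, we then arrange the points of $P_0$ on an imaginary curve which can be attached to a curve through $q$ at the cost of a perturbation exponentially small in $\#P_0$.

Several ideas come from elsewhere. The first step adapts the construction of inverse branches in complex dynamics due to Briend--Duval \cite{BrD} and Dinh--Sibony \cite{DS}, including their use of a Sibony--Wong type extension. The successive corrections in the second step resemble the blenders of Bonatti--D\'iaz \cite{BD}. Gluing rational curves by adding parametrizations is used in \cite{Bj}, and multiplying multisections of a genus one fibration is used in \cite{BT}.

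Section \ref{s2} contains the precise statements. In Section \ref{s3} we find rational curves that meet $K$ in many points, and in Section \ref{s4} we study the curves through $Q$. Section \ref{s5} derives the main theorem from a proposition on the curve through $P_0$, which is proved in Section \ref{s6}.

\section{Maximal configurations and abundant curves}\label{s2}

\subsection{Statement of the results}
A configuration $P$ of $3d-1$ points is {\it generic} if the evaluation map $\overline{\mathcal M}_{0,3d-1}(\PP^2,d)\to(\PP^2)^{3d-1}$ is \'etale over $P$, and its fiber consists of $N_d$ irreducible nodal curves which are smooth at the points of $P$. For $P\subset\R P^2$, let $I_d(P)$ be the number of imaginary (that is, non-real) curves in this fiber. It is locally constant in $P$. A {\it continuum} is a compact connected set with more than one point. Cubics may be reducible.

\begin{theorem}\label{main}
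Let $K\subset\R P^2$ be a closed set such that either
\begin{enumerate}
\item[(a)] no cubic contains all the continua lying in $K$, or
\item[(b)] the Hausdorff dimension of $K$ is greater than one.
\end{enumerate}
Then there exist $r_0,C>0$ with the following property. Let $d\ge C$, and let $P\subset\R P^2$ be a generic configuration of $3d-1$ points having at least $C\log d$ points in every open ball of radius $r_0$ centered in $K$. Then
$$I_d(P)\ge\tfrac14N_e\quad\text{for some}\ e\ge d-C\log d.$$
\end{theorem}

Since $\log N_d=3d\log d+O(d)$ (see \cite{IKS1}), the same asymptotics holds for $\log I_d(P)$.

\begin{corollary}\label{cor}
Let $P_i$ be maximal configurations of degrees $d_i\to\infty$. Let $K$ be the set of points all of whose neighborhoods $U$ satisfy $\#(P_i\cap U)/\log d_i\to\infty$. Then $K$ has Hausdorff dimension at most one, and there is a cubic containing every connected component of $K$ which is not a point.
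\end{corollary}

\begin{proof}
The set $K$ is compact. Hence, for any $r_0$ and $C$, all but finitely many $P_i$ have at least $C\log d_i$ points in every ball of radius $r_0$ centered in $K$. So neither (a) nor (b) can hold.
\end{proof}

If the normalized counting measures of the $P_i$ converge, then $K$ contains the support of the limit. The corollary also applies to $g_i(P_i)$ for arbitrary $g_i\in PGL_3(\R)$, so it restricts maximal configurations at every scale.

\subsection{Abundant curves}
Let $f:\PP^1\to\PP^2$ be a real immersion and let $t\in\R P^1$. Choose real affine charts and a real vector $\bn$ transversal to $f'(t)$. We say that $K$ is {\it thick across $f$ at $t$} if, for every $\rho>0$ and all sufficiently small $a>0$, the set
$$\{\lambda\in\R\ :\ f(\tau)+\lambda\bn\in K\ \text{for some real}\ \tau\ \text{with}\ |\tau-t|<\rho\}$$
meets every subinterval of $[-a,a]$ of length $\rho a$. Other choices multiply $\lambda$ by a continuous nonvanishing function, so the notion does not depend on them.

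A real immersion $f$ of degree $k$ is {\it $K$-abundant} if
\begin{enumerate}
\item[(A1)] there are five points of $\PP^1$ with the same real image and with pairwise distinct tangent lines;
\item[(A2)] apart from these five, $f^{-1}(K)$ contains at least $3k+3$ points, of which at least two are imaginary and at least seven are real;
\item[(A3)] $K$ is thick across $f$ at two of the real points in (A2).
\end{enumerate}
The existence of such a curve is the only property of $K$ used after Section \ref{s3}. By B\'ezout's theorem, a subset of a cubic never has it.

\section{Existence of abundant curves}\label{s3}

\begin{lemma}\label{thick}
Let $f_\alpha$ be a real analytic one-parameter family of real immersions. For almost every $\alpha$, the set $K$ is thick across $f_\alpha$ at each real point of $f_\alpha^{-1}(K)$ where the normal velocity of the family is nonzero.
\end{lemma}

\begin{proof}
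For a closed interval $J\subset\R P^1$ with rational ends, the set $A_J=\{\alpha:f_\alpha(J)\cap K\ne\emptyset\}$ is closed. Almost every $\alpha$ is a Lebesgue density point of each $A_J$ that contains it. Take such an $\alpha$, a point $t$ as in the statement, and a short interval $J$ around $t$. For $\tau\in J$, the coordinate $\lambda$ of the point $f_{\alpha'}(\tau)$ is $c(\alpha'-\alpha)(1+o(1))$, where $c\ne0$ and the error tends to zero with $|J|$ and $|\alpha'-\alpha|$. The claim follows.
\end{proof}

\begin{proposition}\label{abundant}
Under either hypothesis of Theorem \ref{main}, there exists a $K$-abundant immersion.
\end{proposition}

\begin{proof}
{\bf(1)} Suppose that (b) holds. Take a generic real map $(X/Z,Y/Z)$ of large degree such that $t^2+1$ divides $X$ and $Y$, while $\prod_{j=1}^5(t-j)$ divides $X-Z$ and $Y$. It is an immersion, satisfies (A1), and takes $\pm\sqrt{-1}$ to the origin. Choose a real arc $y=\varphi(x)$, $x\in J$, of this curve on which $x$ and $(\varphi/x)'$ do not vanish. Choose affine coordinates so that $K$ contains the origin and its part $K'$ in the strip $x\in J$ has dimension greater than one.

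The diffeomorphism $(x,y)\mapsto(\varphi(x)/x,y/x)$ of the strip onto its image takes the graphs $y=\alpha x+\beta\varphi(x)$ to straight lines. By Marstrand's theorem \cite[Chapter 10]{Mat}, the lines that meet a plane Borel set of dimension greater than one in infinitely many points form a set of positive measure. Thus, for a set of $(\alpha,\beta)$ of positive measure, the image of our curve under $(x,y)\mapsto(x,\alpha x+\beta y)$ has infinitely many real points in $K'$. Lemma \ref{thick} gives (A3).

\smallskip{\bf(2)} From now on, suppose that (a) holds. Each point of a continuum lies in arbitrarily small subcontinua. Therefore one of the following occurs:
\begin{enumerate}
\item[(i)] $K$ contains a continuum all of whose subcontinua are Zariski dense in $\PP^2$;
\item[(ii)] $K$ contains an arc on each irreducible component of a reduced real curve $X$ of degree at least $4$.
\end{enumerate}
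Indeed, if (i) fails, algebraic arcs are dense in the union of the continua of $K$.

In case (i), let $U\subset(\PP^2)^9$ be the set of $9$-tuples of distinct points which lie on exactly one cubic, this cubic being smooth.

In case (ii), a general cubic $E$ meets $X$ transversally in at least twelve points. Their nine-element subsets do not all have the same sum on $E$, so one of them lies on no other cubic. Take the product of the nine components of $X$ that contain its points. Define $U$ inside this product as before, requiring also that the cubic be transversal to $X$. Then $U$ is irreducible and nine-dimensional. Its map to the space of smooth cubics is quasi-finite, hence dominant.

In both cases, by Zariski density, we can choose small continua $\gamma_1,\dots,\gamma_9\subset K$, of the kind described in (i) or (ii), whose product $\Gamma$ lies in $U$. For $p\in U$, let $E_p$ be the corresponding cubic, and put
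$$\xi(p)={\mathcal O}_{E_p}(3)(-p_1-\dots-p_9)\in\Pic^0(E_p).$$
We claim that $\xi(p)$ is a torsion point for some $p\in\Gamma$.

Locally, write $\xi=b_1\omega_1+b_2\omega_2$, where $\omega_1,\omega_2$ is a basis of periods and $b_1,b_2\in\R$ are the Betti coordinates. For real $p$, take $\omega_1$ to be the real period; then $b_2\in\frac12\Z$. If $b_1$ is not constant on the connected set $\Gamma$, it takes a rational value, and the claim holds. So suppose that $b_1$ is constant on $\Gamma$.

In case (ii), $\Gamma$ has interior points in $U(\R)$. Thus the relation $\xi=b_1\omega_1+b_2\omega_2$ continues analytically over $U$ with constant coefficients. The monodromy of the periods over $U$ has finite index in $SL_2(\Z)$ and fixes $(b_1,b_2)$ modulo $\Z^2$. Hence $b_1$ and $b_2$ are rational.

In case (i) we reach a contradiction. For fixed $p'=(p_1,\dots,p_8)$, the function $b_1$ is analytic and nonconstant in $p_9$. So $\gamma_9$ contains a smooth analytic arc $p_9(s)$. Consider the Wronskian of $\omega_1,\omega_2,\xi$ with respect to $s$ at $s=0$, as a function of $p'$. It is single-valued, since the monodromy is unimodular, and it is rational, by regularity of the Gauss--Manin connection (it is essentially Manin's map \cite{Man}). It vanishes on the Zariski dense set $\gamma_1\times\dots\times\gamma_8$, and hence identically.

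Now take a smooth cubic $E_0$ simply tangent to the arc at $p_9(0)$, and let $p'$ consist of eight base points of a general pencil $E_0+\lambda E_1$. Along the arc we have $\lambda'(0)=0$, $\lambda''(0)\ne0$ and $\xi'(0)\ne0$. The Wronskian then equals
$$-\xi'(0)\,\lambda''(0)\,(\omega_1\partial_\lambda\omega_2-\omega_2\partial_\lambda\omega_1)\ne0,$$
a contradiction.

\smallskip{\bf(3)} Choose $p\in\Gamma$ such that $\xi(p)$ has finite order $m$. Let $Y$ be the blow-up of $\PP^2$ at $p_1,\dots,p_9$, with exceptional curves $D_1,\dots,D_9$. It is a Halphen surface: there is a real genus one fibration $\pi:Y\to\PP^1$ with fiber class $mc_1(Y)$, and $mE_p$ is a fiber (see \cite[Section 2]{CD}).

The set $K$ contains a continuum $\gamma$ which avoids the points $p_i$ and has no subcontinuum in a fiber. This is clear in case (i). In case (ii), take an arc on a component of $X$ which meets $E_p$ outside the nine points.

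For a point $y$ on a smooth fiber, put $\psi(y)={\mathcal O}(-2)(6m\cdot y)$. This is an element of $\Pic^0$ of that fiber. Let $b(y)=(b_1(y),b_2(y))$ be its Betti coordinates. For real $y$ we may take $b_2(y)=0$, because $\psi(y)$ is twice a real class. For an integer $M>0$, the formula
$$\varphi_M(y)=y+M\psi(y)$$
defines a real rational self-map of $Y$. It preserves $\pi$ and is \'etale over the smooth fibers.

Pick $y_0\in\gamma$ on a smooth fiber transversal to $D_1$. Pick a real line $\ell$ through $y_0$, transversal to this fiber, such that $db_1|_\ell\ne0$ at $y_0$. We make two observations on the curve $\varphi_M(\ell)$ for large $M$.

First, near the real circle of the fiber through $y_0$, use coordinates $(\pi,\alpha)$, where $\alpha\in\R/\Z$ is the normalized elliptic parameter. Then $\varphi_M(\pi,\alpha)=(\pi,\alpha+Mb_1)$, and $b_1$ is strictly monotone along $\ell$ near $y_0$. Shrink $\gamma$ so that it lies in a small coordinate rectangle around $y_0$. As $M$ grows, arbitrarily many arcs of $\varphi_M(\ell)$ cross this rectangle from bottom to top over disjoint subintervals of $\pi(\gamma)$. Each of them meets $\gamma$, and so does every nearby arc.

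Second, the differential $\omega_1db_1+\omega_2db_2$ is complex linear. Hence $b$ maps a neighborhood of $y_0$ in the complex line $\ell$ diffeomorphically onto an open set in $\R^2$. The condition that $\varphi_M(y)$ lies on a given local sheet of $D_1$ reads $Mb(y)+b^0(y)\in\Z^2$, with $b^0$ independent of $M$. For large $M$ it has a solution in any given disc in this neighborhood. So $\varphi_M|_\ell$ meets $D_1$ at arbitrarily many imaginary parameter values.

Fix a large $M$, move $\ell$ slightly off the points $p_i$ and the indeterminacy points, and put $g=\varphi_M|_\ell$. The map $\pi\circ g=\pi|_\ell$ has degree $3m$, so $\deg g^*c_1(Y)=3$. The differential of $\varphi_M$ gives a generically bijective map $T_{\PP^2}|_\ell\to g^*T_Y$, so $g^*T_Y$ is ample. Consequently, a general small real deformation of $g$ is an immersion which meets the curves $D_i$ transversally at distinct points (see \cite[Section II.3]{Ko}). Both observations persist under this deformation.

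The resulting plane curve $f$ is an immersion of some degree $k$, with ordinary multiple points at the $p_i$ of total multiplicity $3k-3$. It has as many imaginary branches at $p_1$, and as many real points on $\gamma$, as we wish. This gives (A1) and (A2). Finally, include $g$ in a real one-parameter family with nonzero normal velocity. The normal bundle of $g$ has degree one, so this velocity vanishes at only one point. Lemma \ref{thick} gives (A3).
\end{proof}

\section{Rational curves through $3e-2$ points}\label{s4}

Write $D_\eta=\{z\in\C:|z|<\eta\}$. The point of the next lemma is that its constant does not depend on $Q$.

\begin{lemma}\label{host}
For every square $I\subset\R^2$ there is $c>0$ with the following property. Let $e\ge3$, let $Q\subset\PP^2$ be a general set of $3e-2$ points, and put $\eta=ce^{-2}$. Then there exist a point $q\in I$ and at least $N_e/2$ holomorphic maps $G:\PP^1\times D_\eta\to\PP^2$, with pairwise distinct curves $G(\,\cdot\,,0)$, such that
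\begin{enumerate}
\item[(G1)] each $G(\,\cdot\,,z)$ is an immersion of degree $e$, which passes through the points of $Q$ at parameter values $t_i(z)$ holomorphic in $z$;
\item[(G2)] $G(0,0)=q$, and $G(D_\eta\times D_\eta)$ avoids $Q$ and lies within distance $\eta/c$ of $q$;
\item[(G3)] $|\det(\partial_tG,\partial_zG)(0,0)|\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=N_e$. All constants below depend only on $I$.

\smallskip{\bf(1)} Let $B$ be the curve of genus zero stable maps of degree $e$ through $Q$, and let $S\to B$ be the universal family. The evaluation map $\ev:S\to\PP^2$ has degree $N$. The members of $B$ are irreducible and immersed, except for finitely many {\it special} ones, which have one cusp or two components. Outside a finite subset of $\PP^2$, the map $\ev$ is ramified only along the cuspidal members, and this ramification is simple \cite[Theorem 1.3]{KLSW}.

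Put $T_{ij}=\binom{3e-2}{3i-1}ijN_iN_j$, and let all sums run over $i+j=e$, $i,j\ge1$. The number of reducible members is $\frac12\sum T_{ij}$. By \cite[Proposition 5]{Pa}, the number of cuspidal members is
$$\frac{3e-3}{e}N+\frac1{2e}\sum T_{ij}(3ij-2e).$$
Kontsevich's recursion, symmetrized in $i$ and $j$, reads
$$(3e-2)(3e-3)N=\sum T_{ij}\left(\tfrac32ije+3ij-e^2\right).$$
Since $ij\ge e-1$, the last bracket is at least $ije/2$. Hence $\sum ijT_{ij}\le18eN$, and there are at most $48N$ special members.

\smallskip{\bf(2)} Call a point of $S$ {\it bad} if it lies on a special member, or if its member has slope $0$, $1$ or $\infty$ there. Over a general line $\ell$ there are $O(e^2N)$ bad points. Indeed, the special members contribute at most $48eN$. The members with a given slope at some point of $\ell$ are zeros of a resultant of degree less than $2e$ in the coefficients of the curve. This resultant vanishes on no component of $B$, and $B$ has degree $N$ in the space of plane curves. So there are at most $2eN$ such members, each with $e$ points over $\ell$.

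For $q\in I$ and $w\in[0,1]$, consider the disc $\{q+z(1,w):|z|<\delta\}$. Call a point of $\ev^{-1}(q)$ {\it $w$-good} if its connected component in the preimage of this disc contains no bad point. Such a component maps isomorphically onto the disc. A component with $l\ge1$ bad points has degree at most $l+1\le2l$, since the ramification is simple.

On a given real line, the points $q$ whose discs contain a given complex point fill an interval of length $O(\delta)$. By Fubini's theorem, the proportion of points of $\ev^{-1}(q)$ which are not $w$-good has mean value $O(e^2\delta)$ over $I\times[0,1]$. Take $\delta$ to be a small multiple of $e^{-2}$. Then there is $q\in I$ such that $Q\cup\{q\}$ is generic, $q$ is at distance more than $2\delta$ from $Q$, and at least $N/2$ points of $\ev^{-1}(q)$ are each $w$-good for a set of $w$ of measure at least $1/2$.

\smallskip{\bf(3)} Fix one of these points. Through the local inverse of $\ev$, the slope of the members becomes a holomorphic germ $p$ at $q$. It extends to each good disc and omits $0,1,\infty$ there.

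Suppose that $|p(q)|\le1$. By Schottky's theorem, $|p|\le C$ on the concentric discs of half the radius. So the homogeneous Taylor components of $p$ satisfy $|p_j(1,w)|\le C(2/\delta)^j$ on a set of $w\in[0,1]$ of measure at least $1/2$. By the Remez inequality, the coefficients of $p_j$ are $O((C/\delta)^j)$. Hence the vector field $\ba=(1,p)$ is holomorphic and bounded on a ball of radius $c_1\delta$ around $q$. If $|p(q)|>1$, the same argument applies to $\ba=(1/p,1)$.

Choose a good $w$ such that $\bb=(1,w)$ satisfies $|\det(\ba(q),\bb)|\ge1/16$. For $|\xi|,|z|<c_2\delta$, let $\psi(\xi,z)$ be the image of $q+z\bb$ under the flow of $\ba$ in time $\xi$. It is injective in $\xi$.

The good disc maps to $B$ and avoids the special members. The pull-back of $S$ to it is therefore a product with fiber $\PP^1$. The point $\psi(\xi,z)$ lies on the member with parameter $z$ for small $(\xi,z)$, and hence for all $(\xi,z)$. Lifting to the normalization, we get a $\PP^1$-valued function $t(\xi,z)$, injective in $\xi$. Choose the trivialization so that $t=\xi+O(\xi^3)$ for every $z$.

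Recall that a univalent function $\zeta+O(1/\zeta)$ on $|\zeta|>1$ takes every value of modulus greater than $2$. Thus the image of $t(\,\cdot\,,z)$ contains the disc $|t|<c_2\delta/2$. The evaluation map in this trivialization satisfies (G1)--(G3).
\end{proof}

The next lemma says that these curves can absorb a small perturbation near $q$. Put $r=\eta^2$. For Laurent series, use the norm $\|\sum c_jt^j\|=\sum|c_j|r^j$. Let $\mathcal W_-$ and $\mathcal W_+$ be the Banach spaces of $\C^2$-valued series with exponents $j\le0$ and $j>0$, respectively.

\begin{lemma}\label{response}
Let $G$ be as in Lemma \ref{host}, with $e$ large, and put $\ba=\partial_tG(0,0)$. There is a holomorphic map $\Theta\mapsto\mathcal H(\Theta)\in\mathcal W_+$, defined for $\Theta\in\mathcal W_-$ with $\|\Theta\|<c'r$, such that
$$\|\mathcal H(\Theta)-t\ba\|=O(\eta r),$$
and such that the loop $q+\Theta+\mathcal H(\Theta)$ on $|t|=r$ extends to a holomorphic map $\{|t|>r\}\cup\{\infty\}\to\PP^2$. This extension passes through $Q$ and has intersection number $e$ with the line at infinity. The constants depend only on $I$.
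\end{lemma}

\begin{proof}
Let $A$ be the differential of $G$ at $(0,0)$. By (G2) and (G3), both $A$ and $A^{-1}$ are bounded. For $(\tau,\zeta)\in\mathcal W_-$ of norm at most $r$, the Cauchy estimates give
$$G(t+\tau,\zeta)=q+t\ba+A(\tau,\zeta)+R(\tau,\zeta),\qquad\|R\|=O(r^2/\eta)=O(\eta r).$$
So $R$ has Lipschitz constant $O(\eta)$ on the ball of radius $r/2$. By the contraction principle, the equation $A(\tau,\zeta)+R_-(\tau,\zeta)=\Theta$ has a solution of norm less than $r/2$, holomorphic in $\Theta$. Put $\mathcal H(\Theta)=t\ba+R_+$.

The required extension is $G(t+\tau(t),\zeta(t))$. Shrinking $(\tau,\zeta)$ to zero shows that its intersection number with the line at infinity is $e$. The map $t\mapsto t+\tau(t)$ has a holomorphic inverse $T$ on $\{|t|>2r\}\cup\{\infty\}$, and $|t_i(z)|\ge\eta$ by (G2). The holomorphic map $z\mapsto\zeta(T(t_i(z)))$ sends $D_\eta$ into $D_r$, so it has a fixed point. Thus the extension passes through the $i$-th point of $Q$.
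\end{proof}

\section{Construction of imaginary curves}\label{s5}

We first describe the curve through the small part $P_0$ of the configuration. Its degree is $n$, and it passes through $3n-1$ points exactly and through two more points approximately. The function $H$ below will represent the effect of attaching another curve to it.

\begin{proposition}\label{plug}
Let $f$ be $K$-abundant. One can choose constants $\kappa\in(0,1)$ and $\delta,C>0$, a square $I\subset\R^2$, two points $v_1,v_2$ among the five in {\rm(A1)}, and closed discs around these two points, so that the following holds.

For every $L\ge1$ there are an integer $n\le CL$ and a list of $3n+1$ open balls centered in $K$, with repetitions allowed, of a common radius independent of $L$. Let $P_0$ consist of $3n+1$ points with algebraically independent coordinates, one for each ball of the list and lying in it. Let $q\in I$, $0<\eps_0<\delta$ and $v\in\{v_1,v_2\}$, and let $\Delta$ be the disc around $v$.

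Then there are rational maps $F_H(s)$ to $\C^2$ of degree $n$, which depend holomorphically on a holomorphic map $H:\PP^1\setminus\Delta\to\C^2$ with $\sup|H|<\delta$, and which have these properties.
\begin{enumerate}
\item[(F1)] On $\Delta$ we have $|F_H|\le C$ and $|F_0'|\ge1/C$. The angle between the complex lines spanned by $F_0'$ and $f'(v)$ is less than one third of that between $f'(v_1)$ and $f'(v_2)$.
\item[(F2)] There are two points $p_0,p_1\in P_0$, fixed vectors $\bn_0,\bn_1$, and a holomorphic function $\mu(H)=(\mu_0,\mu_1)$ with $|\mu|\le C$, such that $F_H+H$ passes through $p_0+\mu_0\bn_0$, through $p_1+\mu_1\bn_1$, and through all the other points of $P_0$. The corresponding values of $s$ lie outside $\Delta$ and do not lie on one circle.
\item[(F3)] For $\ba\in\C^2$ and $\sigma\in\frac12\Delta$, the differential of $\mu$ at $H=0$ satisfies
$$d\mu\left(\frac{\ba}{s-\sigma}\right)=\det(\ba,F_0'(\sigma))\,V(\sigma),$$
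where $V$ is holomorphic, $|V|\le C$ and $|\det(V,V')|\ge1/C$.
\item[(F4)] There are $\sigma_0\in\frac14\Delta$ and $\eps_1\in\C$ with $\eps_0/2\le|\eps_1|\le2\eps_0$ such that
$$|F_0(\sigma_0)-q|\le C(\eps_0+\kappa^L),\qquad|\mu(0)+\eps_1V(\sigma_0)|\le C(\eps_0^2+\kappa^L).$$
\end{enumerate}
\end{proposition}

Note that $P_0$ is fixed before $q$ is chosen.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf(1)} Take $f$ from Proposition \ref{abundant}, and let $d$ be large. Let $L$ be the least integer with $\kappa^L\le d^{-25}$. Then $n=O(\log d)$, so for suitable $r_0$ and $C$ the configuration $P$ contains a subset $P_0$ distributed as in Proposition \ref{plug}. Since $I_d$ is locally constant, we may assume that the coordinates of the points of $P$ are algebraically independent.

The set $Q=P\setminus P_0$ has $3e-2$ points, where $e=d-n$. Apply Lemma \ref{host} to $Q$ and $I$. For one of $v\in\{v_1,v_2\}$, at least $N_e/4$ of the maps $G$ have the following property: the angle between $\ba=\partial_tG(0,0)$ and $f'(v)$ is at least half of the angle between $f'(v_1)$ and $f'(v_2)$. We keep only these maps.

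Apply Proposition \ref{plug} with these $q$ and $v$ and with $\eps_0=\eta^6$. Then $\kappa^L\le\eta^{12}$, and $|\det(\ba,F_0'(\sigma_0))|$ is bounded below by (F1).

\smallskip{\bf(2)} Fix $G$. For $\eps\ne0$ with $\eps=O(\eta^6)$, and for $|\sigma-\sigma_0|\le\eta^3$, identify the two parameter lines by $t(s-\sigma)=\eps$. Given $H$ with $\sup|H|\le\eta^3$, put
$$\Theta(t)=F_H(\sigma+\eps/t)-q,\qquad\widetilde H(s)=\mathcal H(\Theta)\left(\frac{\eps}{s-\sigma}\right).$$
By (F1) and (F4), we have $\|\Theta\|=O(\eta^3)$, so Lemma \ref{response} applies. Outside $\Delta$ it gives
\begin{equation}\label{H}
\widetilde H(s)=\frac{\eps\,\widetilde\ba}{s-\sigma}+O(|\eps|^2/\eta),\qquad\widetilde\ba=\ba+O(\eta),
\end{equation}
where the vector $\widetilde\ba$ does not depend on $s$. The holomorphic map $H\mapsto\widetilde H$ sends the ball of radius $\eta^3$ into a ball of radius $O(\eta^6)$. It therefore has a unique fixed point $H$, holomorphic in $(\eps,\sigma)$.

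For this $H$, the map $F_H+H$ is defined for $|t|\le r$. On $|t|=r$ it equals $q+\Theta+\mathcal H(\Theta)$. By Lemma \ref{response}, it extends to a holomorphic map $\PP^1\to\PP^2$ of degree $n+e=d$ which passes through $Q$.

\smallskip{\bf(3)} It remains to solve $\mu(H)=0$. For use in part (4), we solve the more general equation
\begin{equation}\label{theta}
\mu(H)-(1-\theta)\mu(0)=0,\qquad0<|\theta|<2.
\end{equation}
Replace $\eps$ by the variable $y=\eps\det(\ba,F_0'(\sigma_0))/(\theta\eps_1)$, and work in the bidisc $|y-1|\le1/2$, $|\sigma-\sigma_0|\le\eta^3$. By (F3), (F4) and (\ref{H}), the left-hand side of (\ref{theta}) divided by $\theta\eps_1$ equals
$$-V(\sigma_0)+y\,(1+O(\eta))\,V(\sigma)+O(\eta^5),$$
where the factor $1+O(\eta)$ is a scalar. In the basis $V(\sigma_0),V'(\sigma_0)$, this vector is
$$\big(y-1+O(\eta),\ \ y(\sigma-\sigma_0)+O(\eta^4)\big).$$
By Rouch\'e's theorem in two variables, it has exactly one zero in the bidisc. This zero depends holomorphically on $\theta$.

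For $\theta=1$ we obtain a rational curve of degree $d$ through $P$. If it were real, the preimages of the points of $P$ would be fixed by an antiholomorphic involution of $\PP^1$, and would lie on a circle. This contradicts (F2).

\smallskip{\bf(4)} Suppose that two maps $G$ give the same curve at $\theta=1$. By (F2), the two families obtained from (\ref{theta}) lie over the same holomorphic family of configurations. The evaluation map is \'etale over $P$, so the two families of stable maps coincide for all $\theta$.

Let $\theta\to0$ along a subsequence. The limit consists of $F_0$ and a member of $B$, joined at a point $q'=q+O(\eta^3)$. Each $G$ defines an inverse branch of $\ev:S\to\PP^2$ on a ball around $q$ of radius comparable to $\eta$. Our two branches agree at $q'$, and hence at $q$. So the two maps $G$ have the same curve $G(\,\cdot\,,0)$, and are equal. We have found at least $N_e/4$ distinct imaginary curves.
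\end{proof}

\section{Chains of abundant curves}\label{s6}

\begin{proof}[Proof of Proposition \ref{plug}]
We take one copy of $f$ and attach to it three long chains of further copies. The first copy is subject to three more conditions than it can satisfy. We meet them approximately by choosing the order in which the chains visit the points of $P_0$.

\smallskip{\it Step 1: marked points.}
Choose real affine coordinates so that the finitely many points used in (A1) and (A2), their images, and $f(\infty)$ are all finite. Write $f=(X/Z,Y/Z)$ with $\deg Z=k$. For points $t_1,\dots,t_{3k}$ from (A2), put
$$\Pi(t)=\prod_{i=1}^{3k}(t-t_i),\qquad\chi=Z^3/\Pi.$$
We claim that these points can be chosen, and the five points of (A1) can be labeled $u,v_1,\dots,v_4$, so that $K$ is thick across $f$ at $t_1$ and $t_2$, the point $t_3$ is real, the point $t_4$ is imaginary, and
\begin{equation}\label{choice}
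\Pi'(t_1)/\Pi'(t_2)\notin\R,\qquad|\kappa_0|<1,\quad\text{where}\ \kappa_0=\chi(v_1)/\chi(u).
\end{equation}

Take $u$ and $v_1$ not complex conjugate. Start with a set of $3k$ points which contains $t_1,\dots,t_4$, a fourth real point and a second imaginary point, and which omits three real points.

If the first ratio in (\ref{choice}) is real, exchange the second imaginary point for an omitted real one. This multiplies the ratio by a non-real number.

If now $|\kappa_0|=1$, exchange the fourth real point for one of the two remaining omitted real points. The function $|u-t|/|v_1-t|$ takes each value at most twice on $\R$, so one of these exchanges alters $|\kappa_0|$. It does not affect the first condition. Finally, interchange $u$ and $v_1$ if necessary. Let $t_0$ be any unused point from (A2).

Choose vectors $\bn_i$ transversal to $f'(t_i)$, real for $i=1,2$. Near $f(t_i)$, use the holomorphic coordinates $(\tau,\lambda)\mapsto f(\tau)+\lambda\bn_i$. Use similar coordinates along the branch at $v$, with a vector $\bn$ such that $\det(\bn,f'(v))=1$. Take the disc $\Delta$ small, and away from the poles of $f$ and from the other chosen points.

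\smallskip{\it Step 2: the equations.}
Consider a tree consisting of a root $0$ and three chains of equal length, to be specified in Step 4. Denote the depth of a vertex $j$ by $|j|$. To the three children $j$ of the root, assign as $v(j)$ the three points of $\{v_1,\dots,v_4\}\setminus\{v\}$. For deeper vertices put $v(j)=v_1$. All constants below are independent of the length of the chains.

Each vertex $j$ carries a copy of $\PP^1$ and a map $f_j$ of degree $k$ close to $f$. We take $f_j$ in a fixed slice of dimension $3k-1$ transversal to the reparametrizations. A vertex $j\ne0$, with parent $j^-$, also carries numbers $u_j$, $w_j$, $\eps_j$ close to $u$, $v(j)$, $0$. The coordinate $t$ on its copy of $\PP^1$ is related to the coordinate $t^-$ on the copy of $j^-$ by
$$(t^--w_j)(t-u_j)=\eps_j.$$
Let $x_j$ denote the set of unknowns carried by $j$. The coordinate on the root copy is $s$.

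For $l\ne j$, let $M_{lj}$ be the resulting M\"obius map from copy $j$ to copy $l$, and let $o_{lj}$ be the gluing point on copy $l$ which faces $j$. Put $\tilde f_0=f_0+H$ and $\tilde f_l=f_l$ for $l\ne0$, and define
\begin{equation}\label{Phi}
\Phi_j(t)=\tilde f_j(t)+\sum_{l\ne j}\big(\tilde f_l(M_{lj}(t))-\tilde f_l(o_{lj})\big),\qquad F=\Phi_0-H.
\end{equation}
We impose the {\it node equations} $\tilde f_{j^-}(w_j)=f_j(u_j)$. If they hold and no $\eps_j$ vanishes, then all the $\Phi_j$ express the one map $F+H$ in different coordinates. The degree of $F$ is then $k$ times the number of vertices.

The branch of $\Phi_j$ near $t_i$ is a graph $\lambda=g_{ji}(\tau)$. It passes through a point $(\tau_{ji},\lambda_{ji})$ if and only if
\begin{equation}\label{pin}
g_{ji}(\tau_{ji})=\lambda_{ji}.
\end{equation}
We use two kinds of square systems.
\begin{enumerate}
\item[$(S)$] This consists of the node equations and the equations (\ref{pin}), where $1\le i\le3k$ for $j\ne0$, and $2\le i\le3k$ for $j=0$. The function $H$ is a parameter.
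\item[$(S_h)$] Add three equations to $(S)$: the equations (\ref{pin}) for $j=0$, $i=0,1$, and the condition that the branch of $F$ near $v$ passes through $q$. Add three unknowns: the numbers $\lambda_{j1}$ with $|j|=h$. Substitute $H=\eps_0\bn/(s-\sigma)$, where $\sigma$ is the point near $v$ at which $F$ has the same coordinate $\tau$ as $q$. By (\ref{Phi}), $\sigma$ is a holomorphic function of $q$ and the $x_j$.
\end{enumerate}
All these systems are satisfied at the {\it initial point}, where
$$f_j=f,\quad(u_j,w_j,\eps_j)=(u,v(j),0),\quad(\tau_{ji},\lambda_{ji})=(t_i,0),$$
$q=f(v)$, $H=0$ and $\eps_0=0$.

Suppose that all unknowns and parameters are within a small distance $\beta$ of the initial point, and that $t$ stays away from the gluing points of copy $j$. The term of (\ref{Phi}) indexed by $l$ is holomorphic in the unknowns, also where some $\eps$ vanish. It involves only the vertices on the path from $j$ to $l$. It is $O((C\beta)^D)$, where $D$ is the length of this path.

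By the Cauchy estimates, the derivative of an equation at $j$ with respect to $x_l$ is $O((C\beta)^{D-1})$ for $D\ge2$. For $D\le1$ it differs from its initial value by $O(\beta)$. The substitution in $(S_h)$ adds terms of size $O(\eps_0)$ with the same kind of decay in both $|j|$ and $|l|$. We conclude:
\begin{enumerate}
\item[$(*)$] Consider a weighted supremum norm in which the weights of adjacent vertices have bounded ratios. For small $\beta$, the linearization of each system differs from the initial one by an operator of norm $O(\beta)$.
\end{enumerate}

\smallskip{\it Step 3: the linearization at the initial point.}
Denote variations by a dot, and put $\nu_j=\det(\dot\Phi_j,f')$. Since $f$ is an immersion, $\dot f_j\mapsto Z^3\det(\dot f_j,f')$ identifies the tangent space of the slice with the polynomials of degree at most $3k-2$.

The variation $\dot\eps_j$ adds $\dot\eps_jf'(u)/(t-v(j))$ to $\dot\Phi_{j^-}$, and adds $\dot\eps_jf'(v(j))/(t-u)$ to $\dot\Phi_j$. Put $y_j=\dot\eps_j\det(f'(u),f'(v(j)))$; the determinant is nonzero by (A1). Then $\nu_{j^-}$ has residue $y_j$ at $v(j)$, and $\nu_j$ has residue $-y_j$ at $u$.

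Thus $Z^3\nu_j$ is a rational function of order at most $3k-2$ at infinity, with simple poles at the gluing points. Equation (\ref{pin}) prescribes its value at $t_i$:
$$\nu_j(t_i)=\det(\bn_i,f'(t_i))\,\dot\lambda_{ji}.$$
The node equations determine $\dot u_j$ and $\dot w_j$, which occur nowhere else.

Let $j\ne0$, and let $j^+$ be its child; put $y_{j^+}=0$ at the end of a chain. By interpolation, $y_{j^+}$ and the $3k$ prescribed values determine $\nu_j$ uniquely. The residue theorem for the form $\nu_j\chi\,dt$ gives
\begin{equation}\label{rec}
y_j=\kappa_0\,y_{j^+}+\sum_{i=1}^{3k}r_i\dot\lambda_{ji},\qquad r_i=\frac{\det(\bn_i,f'(t_i))\,Z^3(t_i)}{\chi(u)\,\Pi'(t_i)}.
\end{equation}
By (\ref{choice}), the numbers $r_1$ and $r_2$ are linearly independent over $\R$.

Fix $\kappa$ and $\Lambda$ with $|\kappa_0|<\kappa<1$ and $\Lambda>1/|\kappa_0|$.

For $(S)$, solve (\ref{rec}) from the ends of the chains toward the root, and then find $\nu_0$ from its $3k-1$ prescribed values. This shows that the inverse of the linearization is bounded in each of the norms
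\begin{equation}\label{n1}
\sup_j|\,\cdot\,|_j\qquad\text{and}\qquad\sup_j\kappa^{|j|}|\,\cdot\,|_j.
\end{equation}

For $(S_h)$, the function $Z^3\nu_0$ has three poles and $3k+2$ prescribed values. These determine it, together with the $y_j$ of depth one. Solve (\ref{rec}) away from the root up to depth $h$, and from the ends down to depth $h+1$. The relations at depth $h$ then determine the three additional unknowns. So the inverse is bounded in the norm
\begin{equation}\label{n2}
\sup_j\Lambda^{||j|-h|}|\,\cdot\,|_j.
\end{equation}
For $h=1$ it is also bounded in the unweighted norm.

By $(*)$, these bounds hold throughout a fixed neighborhood of the initial point. At distance $\beta$ from that point, the inverses differ from the initial ones by $O(\beta)$. Therefore a solution can be continued along any path of parameters as long as it stays in this neighborhood, and its velocity obeys these bounds.

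\smallskip{\it Step 4: the list of balls.}
Take a small $\rho>0$, and then $a\in(0,\rho)$ so small that the condition of thickness holds at $t_1$ and $t_2$. For each $i=1,2$, choose $J$ points of $K$ with real coordinates $|\tau-t_i|<\rho$ and $|\lambda|\le a$, such that every point of $[-a,a]$ is within $2\rho a$ of one of their coordinates $\lambda$.

All balls have radius $\rho a$. The list contains
\begin{itemize}
\item the ball around each of these $2J$ points, $3L$ times;
\item the ball around $f(t_i)$, $3JL+1$ times for each $i\ge3$;
\item the ball around $f(t_i)$, once for each $i=0,1,2$.
\end{itemize}
Let the chains have length $JL$, and put $n=k(3JL+1)$. Then the list has $3n+1$ entries. Let $I$ be the square of side $\rho a$ centered at the real point $f(v)$, and let $\delta\le\rho a$.

Call the points of $P_0$ from the first item {\it adjustable}. They are destined for the equations (\ref{pin}) with $j\ne0$ and $i=1,2$. Assign the other points to the remaining equations (\ref{pin}), according to the index $i$ and otherwise arbitrarily. Let $p_0,p_1$ be the points assigned to $j=0$, $i=0,1$.

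\smallskip{\it Step 5: successive corrections.}
We assign the adjustable points by induction on the depth $h=1,\dots,L$. At stage $h$, they have been assigned to all vertices of depth less than $h$. At the other vertices $j\ne0$ we keep the provisional values $(\tau_{ji},\lambda_{ji})=(t_i,0)$, $i=1,2$, except for the three unknowns $z_j=\lambda_{j1}$ with $|j|=h$. We claim that the assignment can be made so that $(S_h)$ has a solution with
\begin{equation}\label{ind}
|z_j|\le C_1\rho a,\qquad\sup_l|x_l-x_l^{\rm initial}|\le C_2\rho a,
\end{equation}
where $C_1$ and $C_2$ do not depend on $\rho$, $a$, $h$ or $L$.

For $h=1$, all parameters are within $O(\rho a)$ of the initial ones, and the claim follows from Step 3.

Suppose that it holds at stage $h<L$. For each vertex $j$ of depth $h$, write $r_1z_j$ as a real linear combination of $r_1$ and $r_2$. The coefficients are $O(C_1\rho a)$, so they lie in $[-a,a]$ if $\rho$ is small. By Step 4, there are two unused adjustable points whose coordinates $\lambda_1,\lambda_2$ satisfy
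\begin{equation}\label{digit}
r_1(\lambda_1-z_j)+r_2\lambda_2=O(\rho a),\qquad\lambda_1,\lambda_2=O(C_1\rho a).
\end{equation}
No ball is exhausted, because each stage takes at most three points from it.

Our solution of $(S_h)$ is also a solution of $(S_{h+1})$, in which the new unknowns $z_{j^+}$ vanish. In $(S_{h+1})$, move the points $(t_1,z_j)$ and $(t_2,0)$ linearly to the chosen ones. The change of the coordinates $\lambda$ contributes a term of size $O(C_1\rho a)$ to the linearized equations. The change of the coordinates $\tau$ contributes $O(\rho)\cdot g_{ji}'=O(C_2\rho^2a)$. Both contributions are supported at depth $h$.

By (\ref{rec}), the initial linearization responds to the change of the $\lambda$ by
$$z_{j^+}=-\frac{r_1(\lambda_1-z_j)+r_2\lambda_2}{\kappa_0r_1}.$$
The actual inverse differs from the initial one by $O(\rho)$. So (\ref{digit}) gives
$$|z_{j^+}|\le C\rho a\,(1+\rho C_1+\rho C_2).$$
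By (\ref{n2}), the change of $x_l$ is $O\big((C_1+\rho C_2)\rho a\,\Lambda^{-||l|-h|}\big)$, which is summable over $h$ uniformly in $l$. Choose $C_1$ large, then $C_2$ large, and then $\rho$ small. Then (\ref{ind}) holds throughout the motion, and the induction is complete.

\smallskip{\it Step 6: properties {\rm(F1)} and {\rm(F2)}.}
At stage $L$, denote the values of $\sigma$ and $H$ by $\sigma_0$ and $H_0=\eps_0\bn/(s-\sigma_0)$, and freeze them. Assign the remaining adjustable points arbitrarily to the vertices of depth at least $L$, according to the index $i$. The assignment of $P_0$ is now complete.

By the implicit function theorem in the first norm (\ref{n1}), the system $(S)$ has a unique solution near the initial point for every small $H$, and this solution is holomorphic in $H$. Let $F_H$ be the corresponding map $F$, and put
$$\mu_i(H)=g_{0i}(\tau_{0i})-\lambda_{0i},\qquad i=0,1.$$

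No $\eps_j$ vanishes. Otherwise, take the last vanishing one in its chain. The rest of that chain would be a rational map of some degree $k'$ passing through $3k'$ points of $P_0$, contrary to algebraic independence. So $\deg F_H=n$.

For small $\rho$, the solution is close to the initial point. This gives (F1), and also (F2), because $t_1,t_2,t_3,t_4$ do not lie on a circle.

For $H=H_0$, the solution is obtained from that of stage $L$ by moving only points attached to vertices of depth at least $L$. By the second norm (\ref{n1}), this changes $x_l$ by $O(\kappa^{L-|l|})$. By the decay of the terms of (\ref{Phi}), it changes $\Phi_0$ near $t_0$, $t_1$ and $v$ by $O(\kappa^L)$. At stage $L$ the three additional equations of $(S_L)$ held exactly. Therefore
\begin{equation}\label{small}
\mu(H_0)=O(\kappa^L),\qquad F_{H_0}(\sigma_0)=q+O(\kappa^L).
\end{equation}

\smallskip{\it Step 7: properties {\rm(F3)} and {\rm(F4)}.}
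Consider the variation of $F_H+H$ at $H=0$ in the direction $\dot H=F_0'(\sigma)/(s-\sigma)$. Its normal component $\nu=\det(\dot F+\dot H,F_0')$ has no pole at $\sigma$. After multiplication by the cube of the denominator of $F_0$, it becomes a polynomial of degree at most $3n-2$. It vanishes at the $3n-1$ parameter values where the curve passes through fixed points. Hence $\nu=0$, and so $\dot\mu=0$.

Thus the linear map $\ba\mapsto d\mu(\ba/(s-\sigma))$ vanishes on $F_0'(\sigma)$, and has the form stated in (F3). At the initial point, $Z^3\nu_0$ is a multiple of $(s-\sigma)^{-1}\prod_{i\ge2}(s-t_i)$. There
$$V(\sigma)=c(\sigma)\left(\frac{c_0}{t_0-\sigma},\ \frac{c_1}{t_1-\sigma}\right),$$
with $c(\sigma),c_0,c_1$ nonzero, and so $\det(V,V')\ne0$. The actual function $V$ differs from this one by $O(\rho)$. This proves (F3).

Finally, $F_0=F_{H_0}+O(\eps_0)$ on $\Delta$, and
$$\mu(H_0)=\mu(0)+\eps_0\det(\bn,F_0'(\sigma_0))V(\sigma_0)+O(\eps_0^2).$$
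The determinant is close to $1$. Together with (\ref{small}), this gives (F4).
\end{proof}

\begin{remark}
Relation (\ref{rec}) is an infinitesimal counterpart of the Menelaus condition, which constrains curves with fixed points on the toric boundary in \cite{Mi1,Sh}. If the points $t_1,\dots,t_{3k}$ were cut out by a cubic, then $1/\chi$ would be the pull-back of its equation, and we would have $\kappa_0=1$. Errors would then travel along the chains without decay. So the exclusion of cubics is needed both for the existence of abundant curves and for the contraction in (\ref{choice}).
\end{remark}

\end{document}
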